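\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Metrics with prescribed curvature along a hyperplane field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Riemann curvature tensor of a closed manifold can be prescribed, up to an arbitrarily small error, once a single direction is excluded at each point. A perturbation of any given metric which is small in $C^{1,\alpha}$ suffices. As a consequence, every closed Riemannian manifold is a $C^{1,\alpha}$-limit of hypersurfaces in open manifolds with positive curvature operator. Every closed manifold with nonnegative sectional curvature, including a flat torus of any dimension, is a smooth limit of hypersurfaces in open manifolds with positive sectional curvature. We do not obtain a new closed manifold with positive sectional curvature.
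\end{abstract}
\maketitle

\section{Introduction}

Brendle and Hung \cite{BH} proved that $S^2 \times S^2$ has a metric of positive sectional curvature, by perturbing a metric of nonnegative curvature. Further examples followed, among them $S^2 \times S^3$ \cite{GFL1}, $S^3 \times S^3$ \cite{GFL2}, $S^7 \times S^7$ \cite{LP}, and $S^2 \times S^3 \times S^2$ \cite{LX}. All of these constructions have to remove totally geodesic flats. On a flat two-torus the first variation of the curvature integrates to zero (see \cite{BDS}, \cite{Strake}). By the Gauss equation and the Gauss--Bonnet theorem, any gain must come from a saddle-shaped second fundamental form.

For flats of higher dimension there is a further difficulty, which is algebraic. Otsuki \cite{Otsuki} showed that a flat $n$-manifold in a space of positive sectional curvature has codimension at least $n-1$. This suggests that many normal directions are needed to raise the curvature of all the planes in a large flat. We show that, in a thin neighborhood, one normal direction is enough if the induced metric may change by an arbitrarily small amount. The reason is an intrinsic flexibility property of the curvature tensor.

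Throughout, $M$ is a closed connected manifold of dimension $n \geq 3$, and $g$ is a fixed smooth metric on $M$ which is used to measure all tensors. If $e$ is a one-form, then $\ker e_x$ is a hyperplane when $e_x \neq 0$ and is all of $T_x M$ otherwise. We regard a field $T$ of algebraic curvature tensors as a quadratic form on $\Lambda^2 TM$, and we put
\[\|T\|_e = \sup \{|T(\varphi)|: x \in M,\ \varphi \in \Lambda^2 \ker e_x,\ |\varphi| = 1\}.\]

\begin{theorem}
\label{main}
Let $S$ be a smooth field of algebraic curvature tensors on $M$, let $e_0$ be a smooth one-form, and let $\varepsilon > 0$ and $\alpha \in (0,1)$. There are a smooth metric $\tilde{g}$ and a smooth one-form $e$ with finitely many zeros such that
\[\|\tilde{g} - g\|_{C^{1,\alpha}} < \varepsilon, \qquad \|e - e_0\|_{C^0} < \varepsilon, \qquad \|R_{\tilde{g}} - S\|_e < \varepsilon.\]
\end{theorem}

If $\chi(M) = 0$, we may choose $e_0$ without zeros. Taking for $S$ a tensor of constant curvature, we see that pinching along a hyperplane field places no further restriction on the topology.

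\begin{corollary}
Suppose that $\chi(M) = 0$. For each $\kappa \in \mathbb{R}$ and $\varepsilon > 0$, there are a metric and a smooth hyperplane field on $M$ such that every two-plane contained in the hyperplane field has sectional curvature in $(\kappa-\varepsilon,\kappa+\varepsilon)$.
\end{corollary}

The planes transverse to $\ker e$ can be handled by a single second fundamental form. This gives the next two results.

\begin{theorem}
\label{hypersurface}
Let $\kappa \in \mathbb{R}$, $\varepsilon > 0$, and $\alpha \in (0,1)$. For some $\tau > 0$, there is a metric on $M \times (-\tau,\tau)$ with curvature operator greater than $\kappa$ whose restriction $\tilde{g}$ to $M \times \{0\}$ satisfies $\|\tilde{g} - g\|_{C^{1,\alpha}} < \varepsilon$.
\end{theorem}

\begin{theorem}
\label{smooth}
Suppose that $g$ has sectional curvature at least $\kappa$. There are smooth symmetric $(0,2)$-tensors $h$ and $A$ with the following property. For every sufficiently small $s > 0$, the manifold $(M,g+sh)$ embeds isometrically as a hypersurface, with second fundamental form $\sqrt{s} \, A$, in a manifold with sectional curvature greater than $\kappa$.
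\end{theorem}

Applied to a flat torus, Theorem \ref{smooth} shows that Otsuki's bound $n-1$ drops to $1$ under perturbations which are small in $C^\infty$. In general one cannot take $s=0$ in Theorem \ref{smooth}, nor replace $C^{1,\alpha}$ by $C^2$ in Theorem \ref{hypersurface} (see Appendix \ref{sharpness}).

These results fall short of extending \cite{BH} to new closed manifolds, and we do not claim that they are of comparable strength. The ambient manifolds are thin and incomplete, and the proof uses the freedom to make the curvature in the normal direction large. A small perturbation of a given closed manifold does not have this freedom. In particular, we do not decide whether $(S^2)^r$ admits positive sectional curvature for $r \geq 3$. What we show is that the Gauss and Codazzi equations give no obstruction which is stable under perturbation of a flat, whatever its dimension.

We now describe the proof of Theorem \ref{main}. We write $S - R_g$ as a finite sum of Kulkarni--Nomizu products $du^2 \wedge B$, where $u$ is a function and $B$ is a symmetric tensor (Lemma \ref{decomposition}). A perturbation which oscillates rapidly as a function of $u$ changes the curvature by a term $du^2 \wedge K$, but $K$ must have mean zero (Lemma \ref{oscillation}). So $K$ cannot agree with $B$ on a fixed hyperplane, unless $B$ vanishes there. We therefore let the hyperplane oscillate slightly, in phase with the metric. A tensor of mean zero can then agree with $B$ on the moving hyperplane at all times (Proposition \ref{step}). The terms of the sum are treated one after another, at increasing frequencies.

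The use of successive oscillations goes back to Nash \cite{Nash}, and our argument is an instance of Gromov's convex integration \cite{Gromov}. Gromov also proved that open manifolds carry incomplete metrics of positive curvature (see \cite{Gromov}). Lohkamp \cite{Lohkamp} proved $h$-principles for upper bounds on the Ricci and scalar curvature. B\"ar and Hanke \cite{BaerHanke} constructed metrics of low regularity with constant curvature on an open dense set. In dimension three, Krouglov \cite{Krouglov} prescribed the sectional curvature of the planes of a contact structure. A gain of curvature from the second fundamental form in one normal direction is used for two-dimensional flats in \cite{GFL1}.

\section{An algebraic framework}

Our sign convention is that $R_g(X,Y,X,Y) = R_g(X \wedge Y)$ is the sectional curvature when $X,Y$ are orthonormal. For one-forms $\xi$ and $\eta$, we write $\xi \odot \eta = \frac{1}{2} (\xi \otimes \eta + \eta \otimes \xi)$ and $\xi^2 = \xi \otimes \xi$. The Kulkarni--Nomizu product of two symmetric $(0,2)$-tensors is the algebraic curvature tensor
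\begin{align*}
(A \wedge B)(X,Y,Z,W) &= A(X,Z) \, B(Y,W) + A(Y,W) \, B(X,Z) \\
&- A(X,W) \, B(Y,Z) - A(Y,Z) \, B(X,W).
\end{align*}
Let $\iota_\xi: \Lambda^2 TM \to TM$ be the linear map given by $\iota_\xi(X \wedge Y) = \xi(X) Y - \xi(Y) X$. Its kernel is $\Lambda^2 \ker \xi$. The definition of the product gives
\begin{equation}
\label{identities}
\tfrac{1}{2} \, (g \wedge g)(\varphi) = |\varphi|^2, \qquad (\xi^2 \wedge B)(\varphi) = B(\iota_\xi \varphi,\iota_\xi \varphi), \qquad \xi^2 \wedge \xi^2 = 0.
\end{equation}
Since $\xi \odot \eta$ vanishes on $\ker \xi \times \ker \xi$, we also have
\begin{equation}
\label{vanishing}
\|A \wedge (\xi \odot \eta)\|_\xi = 0
\end{equation}
for all $A$ and $\eta$.

We fix a smooth embedding $(x_1,\hdots,x_m): M \to \mathbb{R}^m$. Let $u_1,\hdots,u_N$ be a list of the functions $x_p$ and $x_p+x_q$, where $p \neq q$.

\begin{lemma}
\label{decomposition}
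Every smooth symmetric $(0,2)$-tensor can be written as $\sum_{p=1}^m dx_p \odot \beta_p$ with smooth one-forms $\beta_p$. Every smooth field of algebraic curvature tensors can be written as $\sum_{j=1}^N du_j^2 \wedge B_j$ with smooth symmetric $(0,2)$-tensors $B_j$.
\end{lemma}

\textbf{Proof.}
A surjective map of vector bundles has a smooth right inverse, so it is enough to prove both assertions at one point. The first holds because the forms $dx_p$ span the cotangent space.

For the second, let $T$ be an algebraic curvature tensor. Choose a basis $E_1,\hdots,E_n$ with dual basis $\omega^1,\hdots,\omega^n$, and put
\[T_{ab}(X,Y) = \tfrac{1}{2} \, \big( T(X,E_a,Y,E_b) + T(Y,E_a,X,E_b) \big).\]
Then
\begin{align*}
&\sum_{a,b=1}^n \big( (\omega^a \odot \omega^b) \wedge T_{ab} \big)(X,Y,X,Y) \\
&= T(Y,X,Y,X) + T(X,Y,X,Y) - T(X,Y,Y,X) = 3 \, T(X,Y,X,Y).
\end{align*}
An algebraic curvature tensor is determined by these values, so $3T = \sum_{a,b} (\omega^a \odot \omega^b) \wedge T_{ab}$. By polarization, each $\omega^a \odot \omega^b$ is a linear combination of the tensors $du_j^2$. This proves Lemma \ref{decomposition}. \\

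\begin{lemma}
\label{openness}
Let $T$ be a continuous field of algebraic curvature tensors, and let $e$ be a continuous one-form with $\|T\|_e < c$. There is a number $\rho > 0$ such that $\|T\|_{e'} < c$ for every continuous one-form $e'$ with $\|e'-e\|_{C^0} < \rho$.
\end{lemma}

\textbf{Proof.}
The supremum defining $\|T\|_{e'}$ is taken over a compact set, so it is attained. If the assertion fails, there are one-forms $e_k$ converging uniformly to $e$ and unit bivectors $\varphi_k$ with $\iota_{e_k} \varphi_k = 0$ and $|T(\varphi_k)| \geq c$. A subsequence of the $\varphi_k$ converges to a unit bivector $\varphi$ with $\iota_e \varphi = 0$ and $|T(\varphi)| \geq c$. This contradiction proves Lemma \ref{openness}. \\

\begin{lemma}
\label{penalty}
Let $f$ and $w$ be continuous functions on a compact space. Suppose that $w \geq 0$, and that $f > 0$ on $\{w=0\}$. Then $f + Cw > 0$ everywhere if $C$ is sufficiently large.
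\end{lemma}

\textbf{Proof.}
The open sets $\{f + Cw > 0\}$ increase with $C$ and cover the space. \\

\begin{lemma}
\label{saddle}
Let $T$ be a continuous field of algebraic curvature tensors, and let $e$ be a smooth one-form. Suppose that $T$ is positive definite on $\Lambda^2 \ker e_x$ for each $x \in M$. Then there is a smooth symmetric $(0,2)$-tensor $A$ such that $T - \frac{1}{2} \, A \wedge A$ is positive definite on $\Lambda^2 TM$.
\end{lemma}

\textbf{Proof.}
We apply Lemma \ref{penalty} on the unit sphere bundle of $\Lambda^2 TM$. This gives positive constants $C$ and $b$ such that
\[T(\varphi) + C \, |\iota_e \varphi|^2 \geq 2b^2 \, |\varphi|^2\]
for all $\varphi$. Let $A = C b^{-1} e^2 - b \, g$. By (\ref{identities}),
\[-\tfrac{1}{2} \, (A \wedge A)(\varphi) = C \, |\iota_e \varphi|^2 - b^2 \, |\varphi|^2.\]
Hence $(T - \frac{1}{2} \, A \wedge A)(\varphi) \geq b^2 \, |\varphi|^2$. This proves Lemma \ref{saddle}. \\

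\section{Formulae for oscillating perturbations}

In local coordinates, the curvature tensor of a metric $\gamma$ has the form
\begin{equation}
\label{coordinates}
\begin{split}
(R_\gamma)_{ijkl} &= -\tfrac{1}{2} \, \big( \partial_i \partial_k \gamma_{jl} + \partial_j \partial_l \gamma_{ik} - \partial_i \partial_l \gamma_{jk} - \partial_j \partial_k \gamma_{il} \big) \\
&+ F_{ijkl}(\gamma,\partial \gamma),
\end{split}
\end{equation}
where $F$ is smooth. Note that the second derivatives enter with constant coefficients. We write
\[Lh = \frac{d}{ds} \, R_{g+sh} \, \Big|_{s=0}\]
for the linearization at $g$.

\begin{lemma}
\label{oscillation}
Let $\gamma$ be a smooth metric and let $u$ be a smooth function on $M$. Let $H(x,\theta)$ be a smooth family of symmetric $(0,2)$-tensors which is $2\pi$-periodic in $\theta$. For $\lambda \geq 1$, let
\[h_\lambda(x) = \lambda^{-2} \, H(x,\lambda u(x)).\]
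Then $\|h_\lambda\|_{C^{1,\alpha}} \to 0$ as $\lambda \to \infty$, for each $\alpha \in (0,1)$. Moreover,
\begin{align*}
R_{\gamma+h_\lambda} - R_\gamma &= -\tfrac{1}{2} \, du^2 \wedge (\partial_\theta^2 H)(x,\lambda u) + O(\lambda^{-1}), \\
Lh_\lambda &= -\tfrac{1}{2} \, du^2 \wedge (\partial_\theta^2 H)(x,\lambda u) + O(\lambda^{-1}),
\end{align*}
uniformly on $M$.
\end{lemma}

\textbf{Proof.}
We work in a finite collection of charts. The chain rule gives $\|h_\lambda\|_{C^k} = O(\lambda^{k-2})$ for $k=0,1,2$. By interpolation, $\|h_\lambda\|_{C^{1,\alpha}} = O(\lambda^{\alpha-1})$. The chain rule also gives
\[\partial_i \partial_k (h_\lambda)_{jl} = \partial_i u \, \partial_k u \, (\partial_\theta^2 H_{jl})(x,\lambda u) + O(\lambda^{-1}).\]
We substitute this into (\ref{coordinates}). Since $\|h_\lambda\|_{C^1} = O(\lambda^{-1})$, both the change in $F$ and the linearization of $F$ are $O(\lambda^{-1})$. This proves Lemma \ref{oscillation}. \\

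\section{A simultaneous deformation of the metric and the hyperplane field}

In this section, $\alpha \in (0,1)$ is fixed. The following proposition is the key step. In it, $E$ stands for the error left by the previous steps.

\begin{proposition}
\label{step}
Let $\gamma$ be a metric, $u$ a function, $B$ a symmetric $(0,2)$-tensor, $e$ a one-form, and $E$ a field of algebraic curvature tensors, all of them smooth. Suppose that $\|E\|_e < \varepsilon$. For each $\sigma > 0$, there are a smooth symmetric $(0,2)$-tensor $h$ and a smooth one-form $e'$ such that $\gamma+h$ is a metric,
\[\|h\|_{C^{1,\alpha}} < \sigma, \qquad \|e'-e\|_{C^0} < \sigma,\]
and
\begin{align}
\|E + R_{\gamma+h} - R_\gamma - du^2 \wedge B\|_{e'} &< \varepsilon, \label{nonlinear.step} \\
\|E + Lh - du^2 \wedge B\|_{e'} &< \varepsilon. \label{linear.step}
\end{align}
\end{proposition}

\textbf{Proof.}
Choose $c$ with $\|E\|_e < c < \varepsilon$. By Lemma \ref{openness}, there is a number $\rho \in (0,\sigma)$ such that $\|E\|_{e'} < c$ whenever $\|e'-e\|_{C^0} < \rho$. We fix $\delta > 0$ with $\delta \sum_{p=1}^m \|dx_p\|_{C^0} < \rho$.

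By Lemma \ref{decomposition}, we may write $B = \sum_{p=1}^m dx_p \odot \beta_p$. For $\theta \in \mathbb{R}$, we define one-forms
\[\xi_\theta = e + \delta \sum_{p=1}^m \cos(p\theta) \, dx_p, \qquad \eta_\theta = \frac{2}{\delta} \sum_{p=1}^m \cos(p\theta) \, \beta_p.\]
The functions $1,\cos \theta,\hdots,\cos(m\theta)$ are orthogonal on $[0,2\pi]$, and $\cos^2(p\theta)$ has mean $\frac{1}{2}$. Therefore
\[\frac{1}{2\pi} \int_0^{2\pi} \xi_\theta \odot \eta_\theta \, d\theta = \sum_{p=1}^m dx_p \odot \beta_p = B.\]
Thus $B - \xi_\theta \odot \eta_\theta$ is a trigonometric polynomial in $\theta$ without constant term, and its coefficients are smooth tensors on $M$. Integrating twice term by term, we obtain a smooth periodic family $H(x,\theta)$ with
\[-\tfrac{1}{2} \, \partial_\theta^2 H = B - \xi_\theta \odot \eta_\theta.\]

With $\delta$ and $H$ fixed, we put
\[h = \lambda^{-2} \, H(x,\lambda u(x)), \qquad e' = \xi_\theta|_{\theta = \lambda u(x)}, \qquad \eta' = \eta_\theta|_{\theta = \lambda u(x)}.\]
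For every $\lambda$, we have $\|e'-e\|_{C^0} < \rho$, and hence $\|E\|_{e'} < c$. Lemma \ref{oscillation} gives
\[R_{\gamma+h} - R_\gamma - du^2 \wedge B = -du^2 \wedge (e' \odot \eta') + O(\lambda^{-1}).\]
By (\ref{vanishing}), the first term on the right vanishes on $\Lambda^2 \ker e'$. This includes the zeros of $e'$, where that term is zero. So the left hand side of (\ref{nonlinear.step}) is at most $c + O(\lambda^{-1})$. The second formula in Lemma \ref{oscillation} gives the same bound in (\ref{linear.step}). All the assertions now hold if $\lambda$ is sufficiently large. This proves Proposition \ref{step}. \\

\textbf{Proof of Theorem \ref{main}.}
By Lemma \ref{decomposition}, we may write
\[S - R_g = \sum_{j=1}^N du_j^2 \wedge B_j.\]
We construct metrics $g_0,\hdots,g_N$ and one-forms $e_0,\hdots,e_N$ such that the tensors
\[E_k = R_{g_k} + \sum_{j=k+1}^N du_j^2 \wedge B_j - S\]
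satisfy $\|E_k\|_{e_k} < \varepsilon$. We start with $g_0 = g$ and the given form $e_0$, so that $E_0 = 0$.

Suppose that $g_{k-1}$ and $e_{k-1}$ have been found. We apply Proposition \ref{step} with
\[(\gamma,u,B,e,E) = (g_{k-1},u_k,B_k,e_{k-1},E_{k-1})\]
and $\sigma = \varepsilon/N$, and we put $g_k = g_{k-1}+h$ and $e_k = e'$. Then
\[E_k = E_{k-1} + R_{g_k} - R_{g_{k-1}} - du_k^2 \wedge B_k,\]
so (\ref{nonlinear.step}) gives $\|E_k\|_{e_k} < \varepsilon$.

Since $E_N = R_{g_N} - S$, the metric $\tilde{g} = g_N$ and the form $e_N$ satisfy the three inequalities in the theorem. By Lemma \ref{openness}, these inequalities survive a sufficiently small perturbation of $e_N$. We choose the perturbed form $e$ to be transverse to the zero section, so that it has finitely many zeros. This proves Theorem \ref{main}. \\

The same argument applies to the first variation of the curvature.

\begin{proposition}
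\label{linear}
Let $S$ be a smooth field of algebraic curvature tensors, and let $\varepsilon > 0$. There are a smooth symmetric $(0,2)$-tensor $h$ and a smooth one-form $e$ such that $\|h\|_{C^{1,\alpha}} < \varepsilon$ and $\|Lh - S\|_e < \varepsilon$.
\end{proposition}

\textbf{Proof.}
Write $S = \sum_{j=1}^N du_j^2 \wedge B_j$. We start with $h_0 = 0$ and $e_0 = 0$ and repeat the induction above, now with
\[E_k = Lh_k + \sum_{j=k+1}^N du_j^2 \wedge B_j - S.\]
At each step we take $\gamma = g$, put $h_k = h_{k-1} + h$, and use (\ref{linear.step}) in place of (\ref{nonlinear.step}). The pair $(h_N,e_N)$ has the required properties. \\

\section{Existence of an ambient metric with positive curvature}

\begin{proposition}
\label{ambient}
Let $\gamma$ be a smooth metric on $M$, let $A$ be a smooth symmetric $(0,2)$-tensor, and let
\[T = R_\gamma - \tfrac{\kappa}{2} \, \gamma \wedge \gamma - \tfrac{1}{2} \, A \wedge A.\]
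Suppose that $T$ is positive on all non-zero decomposable bivectors. Then, for some $\tau > 0$, there is a metric on $M \times (-\tau,\tau)$ with sectional curvature greater than $\kappa$ for which $M \times \{0\}$ has induced metric $\gamma$ and second fundamental form $A$. If $T$ is positive on all non-zero bivectors, the metric can be chosen to have curvature operator greater than $\kappa$.
\end{proposition}

\textbf{Proof.}
For $C \geq 0$, the tensor
\[\hat{g}_C = dt^2 + \gamma - 2t \, A - C \, t^2 \, \gamma\]
is a metric on a neighborhood of $M \times \{0\}$ in $M \times \mathbb{R}$. The hypersurface $\{t=0\}$ has induced metric $\gamma$ and second fundamental form $A$. Along this hypersurface, $\hat{g}_C$ and $\hat{g}_0$ agree to first order. So (\ref{coordinates}) gives
\[R_{\hat{g}_C} = R_{\hat{g}_0} + C \, dt^2 \wedge \gamma \qquad \text{at } t=0.\]

Let $\mathcal{K}$ be the compact set of all decomposable bivectors of $M \times \mathbb{R}$ which are based on $\{t=0\}$ and have unit length with respect to $\hat{g}_0$. For $\varphi \in \mathcal{K}$, put
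\[f(\varphi) = R_{\hat{g}_0}(\varphi) - \kappa, \qquad w(\varphi) = (dt^2 \wedge \gamma)(\varphi) = |\iota_{dt} \varphi|_\gamma^2.\]
If $w(\varphi) = 0$, then $\varphi$ is tangent to $M$, and the Gauss equation gives $f(\varphi) = T(\varphi) > 0$. By Lemma \ref{penalty}, we can fix $C$ so that $f + Cw > 0$ on $\mathcal{K}$. Hence $\hat{g}_C$ has sectional curvature greater than $\kappa$ along $\{t=0\}$. By compactness, the same is true for $|t| < \tau$ if $\tau$ is small.

For the last assertion, we use the same argument with $\mathcal{K}$ replaced by the set of all unit bivectors based on $\{t=0\}$. This proves Proposition \ref{ambient}. \\

\textbf{Proof of Theorem \ref{hypersurface}.}
We apply Theorem \ref{main} with $S = \frac{\kappa+1}{2} \, g \wedge g$, with $e_0 = 0$, and with a tolerance $\varepsilon' \in (0,\varepsilon)$. For $\varphi \in \Lambda^2 \ker e$, we obtain
\[\big( R_{\tilde{g}} - \tfrac{\kappa}{2} \, \tilde{g} \wedge \tilde{g} \big)(\varphi) = (1 + O(\varepsilon')) \, |\varphi|^2,\]
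where the implied constant depends only on $(M,g)$ and $\kappa$. If $\varepsilon'$ is sufficiently small, Lemma \ref{saddle} provides a tensor $A$ such that $R_{\tilde{g}} - \frac{\kappa}{2} \, \tilde{g} \wedge \tilde{g} - \frac{1}{2} \, A \wedge A$ is positive definite. The theorem now follows from Proposition \ref{ambient} with $\gamma = \tilde{g}$. \\

\textbf{Proof of Theorem \ref{smooth}.}
We apply Proposition \ref{linear} with $S = \frac{1}{2} \, g \wedge g$ and a small tolerance. Since $h$ is small in $C^0$, the tensor $Lh - \kappa \, g \wedge h$ is positive definite on $\Lambda^2 \ker e_x$ for each $x \in M$. By Lemma \ref{saddle}, there are a tensor $A$ and a constant $c > 0$ such that
\[\big( Lh - \kappa \, g \wedge h - \tfrac{1}{2} \, A \wedge A \big)(\varphi) \geq c \, |\varphi|^2\]
for all $\varphi$. From now on, $h$ and $A$ are fixed. Let $g_s = g + sh$ and $A_s = \sqrt{s} \, A$. Taylor's theorem gives
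\begin{align*}
&R_{g_s} - \tfrac{\kappa}{2} \, g_s \wedge g_s - \tfrac{1}{2} \, A_s \wedge A_s \\
&= \big( R_g - \tfrac{\kappa}{2} \, g \wedge g \big) + s \, \big( Lh - \kappa \, g \wedge h - \tfrac{1}{2} \, A \wedge A \big) + O(s^2).
\end{align*}
By assumption, the first term on the right is nonnegative on decomposable bivectors. So the left hand side is at least $cs - O(s^2)$ on unit decomposable bivectors, and this is positive for small $s > 0$. The theorem follows from Proposition \ref{ambient}, applied to $g_s$ and $A_s$. \\

\appendix

\section{A necessary condition on the induced metric}
\label{sharpness}

We include the hypersurface case of Otsuki's argument, which shows that some approximation is needed in Theorems \ref{hypersurface} and \ref{smooth}.

\begin{proposition}
\label{necessary}
Let $(M,\gamma)$ be a hypersurface of dimension $n \geq 3$ in a manifold with sectional curvature greater than $\kappa$. At each point of $M$, some two-plane has sectional curvature greater than $\kappa$ with respect to $\gamma$.
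\end{proposition}

\textbf{Proof.}
Among any three principal curvatures, there are two whose product is nonnegative. Consider the plane spanned by the corresponding principal directions. By the Gauss equation, its intrinsic curvature is at least its ambient curvature. \\

Take $\kappa = 0$. Proposition \ref{necessary} excludes flat metrics, so we cannot take $s=0$ or $h=0$ in Theorem \ref{smooth}. It also excludes every metric which is sufficiently $C^2$-close to a hyperbolic metric, so Theorem \ref{hypersurface} fails in the $C^2$ topology.

\end{document}
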